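\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Coarse zeroes of entire maps in polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The number of zeroes of an entire map of $\C^n$ in a Euclidean ball,
  counted coarsely, is bounded by the power $2n-1$ of the logarithm of
  its maximum modulus. Buhovsky, Polterovich, Polterovich, Shelukhin,
  and Stojisavljevi\'c asked whether this exponent is sharp, or whether
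  it can be lowered to the B\'ezout exponent $n$. We answer both
  questions for polydiscs, and for the balls of all polyhedral norms.
  For $n\geq2$ the exponent can be lowered to $2n-2$, which is optimal
  for $n=2$ and $n=3$. The B\'ezout exponent is valid in dimension two
  and fails in every higher dimension.
\end{abstract}
\maketitle

\section*{Introduction}

For an entire function of one variable, the logarithm of the maximum
modulus plays the role of a degree: by Jensen's formula, it bounds the
number of zeroes in a smaller disc. The transcendental B\'ezout problem
asked for such a bound for entire maps $f\colon\C^n\to\C^n$. Cornalba and
Shiffman~\cite{CS} showed that there is none when $n\geq 2$. Their map has
order zero, and the number of its isolated zeroes grows as fast as one
likes.

Buhovsky, I.~Polterovich, L.~Polterovich, Shelukhin, and
Stojisavljevi\'c~\cite{BPPSS} recovered a bound by using the coarse count
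introduced in~\cite{BPPPSS}. Let $B_r$ be the closed ball of radius $r$
of a norm on $\C^n$. Let $\mu(f,r)$ be the maximum on $B_r$ of the
Euclidean length $|f|$. The {\it coarse count} $\zeta(f,r,\delta)$ is the
number of connected components of $\{z\in B_r : |f(z)|\leq\delta\}$ that
contain a zero of $f$. For Euclidean balls, they proved that if $a>1$ and
$0<\delta<\mu(f,ar)/2$, then
\begin{equation}\tag{B}\label{E:B}
   \zeta(f,r,\delta)\ \leq\
   C\left(\log\frac{\mu(f,ar)}{\delta}\right)^{\kappa}
\end{equation}
with $\kappa=2n-1$, where $C$ depends only on $n$ and $a$.

B\'ezout's Theorem suggests the exponent $\kappa=n$, and the map
$(\sin z_1,\dotsc,\sin z_n)$ rules out anything smaller. Remark~1.3
of~\cite{BPPSS} asks whether $2n-1$ is sharp or can be improved, possibly
to $n$. The exponent $n$ is valid for the components that miss the
boundary of $B_r$~\cite[Theorem~1.7]{BPPSS}. The difficulty thus lies at
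the boundary, and $2n-1$ enters as its real dimension.

A norm on $\C^n$ is {\it polyhedral} if it has the form
$\|z\|=\max_j|\lambda_j(z)|$ for finitely many complex linear forms
$\lambda_j$. The basic example is the maximum norm, whose balls are
polydiscs. Every norm on $\C^n$ is a limit of polyhedral ones. For these
norms the argument of~\cite{BPPSS} again gives the exponent $2n-1$. We
prove the following in Sections~\ref{S:upper} and~\ref{S:sharp}.

\begin{mainthm}
  Let $n\geq2$ and fix a polyhedral norm on $\C^n$. Then~\eqref{E:B}
  holds with $\kappa=2n-2$, and a constant that depends only on $a$ and
  the norm. If $n\geq3$, it fails for every $\kappa<n+1$. In particular,
  the optimal exponent is $2$ in $\C^2$ and $4$ in $\C^3$.
\end{mainthm}

For polydiscs we show that~\eqref{E:B} fails for every
$\kappa<\lfloor 4n/3\rfloor$, so the excess over the B\'ezout exponent
grows with the dimension. We also give a single entire map of $\C^3$ that
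attains the exponent $4$ along a sequence of radii, with $\delta=1$. We do
not determine the optimal exponent for $n\geq4$. Nor do we treat the
Euclidean norm, for which the question was posed, since our proof needs
the complex hyperplane sections that fill the faces of a polyhedron.

As in~\cite{BPPSS}, we first replace $f$ by a polynomial map $P$ whose
degree is of order $L=\log(\mu(f,ar)/\delta)$. The main step reduces the
count on a face $|\lambda|=1$ to a problem in one variable. On the
preimage $Y$ of a random line through the origin, $P$ is given by one
function $g$. Components with zeroes produce deep dips of $|g|$ along a
lemniscate $\Gamma=Y\cap\{|\lambda|=\rho\}$, with $\rho$ close to $1$.
B\'ezout's Theorem over $\R$ bounds the number of dips only by
$CL^{2n-1}$. We use the length--area method to show that
\begin{equation}\tag{$*$}\label{E:star}
   \int_{\Gamma\cap\{e^{-5L}\leq|g|\leq1\}}\left|\frac{dg}{g}\right|
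   \ \leq\ CL^{n+1}\,.
\end{equation}
Each dip contributes about $L$ to this integral, so there are at most
$CL^n$ of them.

Section~\ref{S:basics} carries out the polynomial approximation and counts
the components that meet two faces at one point. Section~\ref{S:family}
presents an explicit family of maps of $\C^3$ for which these components
exceed the B\'ezout count. In Section~\ref{S:curves} we construct the
curves $Y$. Section~\ref{S:upper} proves~\eqref{E:star} and the upper
bound, and Section~\ref{S:sharp} derives the lower bounds.

\section{Basics on coarse counts}\label{S:basics}

Fix $n\geq2$, a number $a>1$, and a polyhedral norm
$\|z\|=\max_{1\leq j\leq q}|\lambda_j(z)|$. After discarding redundant
forms, no two of the $\lambda_j$ are proportional. Write $B:=B_1$. The
sets $B\cap\{|\lambda_j|=1\}$ are the {\it faces} of $B$, and a point that
lies on two faces is a {\it corner}. The letters $C$ and $c$ denote
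positive constants that depend only on $n$, $a$, and the norm. They may
change from line to line.

The number $\zeta(f,r,\delta)$ does not decrease when $\delta$ decreases.
After rescaling the source and the target, it therefore suffices to
prove~\eqref{E:B} when
\begin{equation}\label{E:normal}
  r=1\,,\qquad \mu(f,a)=1\,,\qquad 0<\delta\leq\delta_0\,,
\end{equation}
where $\delta_0$ is as small as we wish in terms of $n$, $a$, and the
norm. We assume~\eqref{E:normal} in this section and set
$L:=\log(1/\delta)$. The arguments here adapt those
of~\cite[\S2.1]{BPPSS}.

\subsection{Approximation by polynomials}
Call a polynomial map $P\colon\C^n\to\C^n$ of degree $d$ {\it generic} if
$0$ is a regular value of $P$ and the homogeneous part $P_d$ of degree $d$
vanishes only at the origin. Such a map is proper and open, and its fibres
have at most $d^n$ points. Generic maps are dense among the maps of degree
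at most $d$.

\begin{prop}\label{P:approx}
  There is a generic polynomial map $P$ of degree $d\leq CL$ such that,
  for all $z\in B$ and $1-\delta^4\leq\rho\leq1$,
  \begin{equation}\label{E:approx}
     |f(z)-P(z)|\ \leq\ \delta^3 \qquad\text{and}\qquad
     |P(\rho z)-P(z)|\ \leq\ \delta^3\,.
  \end{equation}
\end{prop}

\begin{proof}
  Put $b:=\sqrt a$. By Cauchy's inequality on the lines through the
  origin, the homogeneous part of $f$ of degree $k$ is bounded by $1$ on
  $B_a$, hence by $b^{-k}$ on $B_b$. So a Taylor polynomial of degree
  $d\leq CL$ is within $\delta^3/2$ of $f$ on $B_b$. Perturb it to a
  generic map $P$ within $\delta^3$ of $f$ on $B_b$. For $z\in B$, the map
  $u\mapsto P(uz)$ is bounded by $2$ on the disc $|u|\leq b$. Its
  derivative is then at most $2/(b-1)$ on $[0,1]$, which gives the second
  inequality for small $\delta_0$.
\end{proof}

Fix such a map $P$ and put
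\[
   W\ :=\ \{z\in B : |P(z)|\leq\delta/2\}\,.
\]
A component of $W$ is {\it deep} if it contains a point where
$|P|\leq\delta^3$. Every zero of $f$ in $B$ lies in a deep component, and
$|f|\leq\delta$ on $W$. Thus each component counted by $\zeta(f,1,\delta)$
contains a deep component of $W$.

\subsection{The interior and the corners}

\begin{lemma}\label{L:interior}
  A deep component of $W$ contains either a zero of $P$, or a point of a
  face at which $|P|\leq\delta^3$.
\end{lemma}

\begin{proof}
  Let $y$ minimize $|P|$ on the component, so that
  $|P(y)|\leq\delta^3<\delta/2$. If $y$ is interior to $B$, then the
  component contains a neighborhood of $y$. Since $P$ is open, $P(y)=0$.
\end{proof}

\begin{lemma}\label{L:corners}
  At most $Cd^{2n-2}$ components of $W$ contain a corner.
\end{lemma}

\begin{proof}
  It suffices to bound the number of components of
  $W\cap\{|\lambda_j|=|\lambda_k|=1\}$ for $j\neq k$. Choose linear
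  coordinates with $z_1=\lambda_j$ and $z_2=\lambda_k$. The torus
  $|z_1|=|z_2|=1$ is covered by the four charts
  \[
     z_1=\pm\frac{1+iu_1}{1-iu_1}\,,\qquad
     z_2=\pm\frac{1+iu_2}{1-iu_2}\,,\qquad (u_1,u_2)\in\R^2\,.
  \]
  In each chart, after clearing positive denominators, our set is given in
  $\R^2\times\C^{n-2}=\R^{2n-2}$ by non-strict polynomial inequalities
  whose degrees sum to $D\leq Cd$. By Milnor's
  bound~\cite[Theorem~3]{Mi}, such a set has at most
  $\frac12(2+D)(1+D)^{2n-3}$ components.
\end{proof}

\section{A family of maps with many coarse zeroes}\label{S:family}

Two real conditions of degree $m$ on a complex curve can have about $m^2$
common solutions. This is familiar from Wilmshurst's harmonic
polynomials~\cite{Wi} and from the intersections of lemniscates studied by
Orevkov and Pakovich~\cite{OP}. We let two faces of a polyhedron impose
the two conditions.

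Let $s$ be a positive integer and $m:=9s$. Consider the $s^2$ squares
\[
   Q_{\alpha\beta}\ :=\ \frac{2\pi}{m}
   \bigl([-\alpha-1,-\alpha]+i\,[\beta,\beta+1]\bigr)\,,
   \qquad 0\leq\alpha,\beta<s\,.
\]
As $2\pi\sqrt2<9$, they lie in the part of the unit disc where
$\Re v\leq0\leq\Im v$. Let $h_m$ be a polynomial whose zeroes are simple
and are the centers of these squares. As in~\cite{CS}, we make it
harmless by a small constant factor, chosen so that $|h_m(v)|\leq 2^{-m}$
for $|v|\leq m$. Define
\[
   \varphi_m(z)\ :=\ 1-z_1^m+e^{m(z_3-1)}\,,\qquad
   \psi_m(z)\ :=\ 1-z_2^m+e^{m(iz_3-1)}\,,
\]
and $f_m:=(\varphi_m,\psi_m,h_m(z_3))$. Set
$E:=\{z\in\C^3 : |z_1|\leq1,\ |z_2|\leq1\}$.

\begin{thm}\label{T:family}
  The map $f_m$ has exactly $m^4/81$ zeroes. They are non-degenerate and
  lie in the unit polydisc. If $0<\delta<e^{-2m}$, they belong to distinct
  components of $\{z\in E : |f_m(z)|\leq\delta\}$.
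\end{thm}

\begin{proof}
  When $z_3$ lies in one of the squares, both exponentials have modulus
  between $e^{-2m}$ and $e^{-m}$. At the center of a square, both are
  negative real numbers. There the equations $\varphi_m=\psi_m=0$ assign
  to $z_1^m$ and $z_2^m$ values in $[1-e^{-m},1)$. This gives $m^2s^2$
  zeroes in the unit polydisc. At each of them the Jacobian matrix is
  triangular with non-zero diagonal.

  The set $\{u\in\C : |u|\leq1,\ |u^m-1|\leq1/2\}$ has $m$ components.
  Call a {\it box} the product of two of these components and a square
  $Q_{\alpha\beta}$. Each box contains exactly one zero. We claim that
  \begin{equation}\label{E:wall}
     \max\{|\varphi_m|,|\psi_m|\}\ \geq\ e^{-2m}
  \end{equation}
  on the boundary of each box relative to $E$. If $|z_1^m-1|=1/2$, then
  $|\varphi_m|\geq1/2-e^{-m}$, and likewise for $z_2$ and $\psi_m$. If
  $z_3$ is on a horizontal side of the square, then $e^{m(z_3-1)}$ is
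  positive. Since $\Re(1-z_1^m)\geq0$, we get
  $\Re\varphi_m\geq e^{-2m}$. On a vertical side, $e^{m(iz_3-1)}$ is
  positive and $\Re\psi_m\geq e^{-2m}$. This proves~\eqref{E:wall}, so the
  component of a zero cannot leave its box.
\end{proof}

On any fixed bounded set, $\log|f_m|$ is at most a constant times $m$.
Thus these maps already show that~\eqref{E:B} requires $\kappa\geq4$ for
polydiscs in $\C^3$.

\section{Reduction to curves}\label{S:curves}

Let $P$ be a generic polynomial map of degree $d$ and let $\lambda$ be a
non-zero linear form. We give the space $\P^{n-1}$ of lines through the
origin its unitarily invariant probability measure.

\subsection{Preimages of lines}
For a line $\ell\in\P^{n-1}$ spanned by a unit vector $v$, put
$Y_\ell:=P^{-1}(\ell)$. On $Y_\ell$ we have $P=gv$, where $g$ is the
restriction of a polynomial and $|g|=|P|$. The function $g$ takes each
value at most $d^n$ times.

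\begin{lemma}\label{L:curve}
  For almost every $\ell$, the set $Y_\ell$ is a smooth curve, and
  $\lambda\colon Y_\ell\to\C$ is a proper map of degree at most $d^{n-1}$
  with at most $nd^n$ critical points, counted with multiplicity.
\end{lemma}

\begin{proof}
  Write $Y_\ell=\{Q=0\}$, where $Q=(Q_1,\dotsc,Q_{n-1})$ is $P$ followed
  by a linear map with kernel $\ell$. By Sard's Theorem, almost every
  $\ell$ is a regular value of the map
  $\C^n\setminus P^{-1}(0)\to\P^{n-1}$ induced by $P$. As $0$ is a regular
  value of $P$, the differential of $Q$ then has rank $n-1$ along
  $Y_\ell$, which is a smooth curve.

  The image under $P_d$ of the hyperplane $\lambda=0$ contains only a null
  set of lines. For any other $\ell$, the degree $d$ part of $Q$ has no
  non-trivial zero on this hyperplane. Hence $\lambda$ is proper on
  $Y_\ell$, and its degree is at most $d^{n-1}$ by B\'ezout's Theorem.

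  The maximal minors of the Jacobian matrix of $Q$ give a nowhere
  vanishing vector field on $Y_\ell$. The derivative of $\lambda$ along
  this field is a polynomial of degree at most $(n-1)(d-1)$. It vanishes
  on no component of $Y_\ell$, because $\lambda$ is proper. A second
  application of B\'ezout's Theorem bounds its zeroes on $Y_\ell$ by
  $(n-1)(d-1)d^{n-1}$.
\end{proof}

\subsection{Curves through a deep well}
The next lemma shows that these curves detect the places in a hyperplane
where $|P|$ is much smaller than it is around them.

\begin{lemma}\label{L:well}
  Let $\Omega$ be a bounded open subset of an affine hyperplane of $\C^n$
  that contains no zero of $P$. Suppose that $|P|>R$ on $\partial\Omega$
  and $|P(y)|\leq R/2$ for some $y\in\Omega$. Then
  \[
     \int_{\P^{n-1}}\#\{z\in Y_\ell\cap\Omega : |P(z)|<R\}\,d\ell
     \ \geq\ 4^{1-n}\,.
  \]
\end{lemma}

\begin{proof}
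  Choose $R'>R$ with $|P|>R'$ on $\partial\Omega$. Then $P$ is a proper
  map with finite fibres from $\Omega\cap\{|P|<R'\}$ to the Euclidean ball
  $|w|<R'$. By Remmert's Theorem, its image $Z$ is an analytic
  hypersurface of that ball, and $0\notin Z$.

  We use two classical facts about such hypersurfaces (see~\cite{Ch}). Let
  $\omega$ be the volume of the Euclidean unit ball of $\C^{n-1}$. By the
  formulas of Crofton and Lelong, the mean number of points of
  $Z\cap\{|w|<R\}$ on a line through the origin is
  \[
     \frac{\operatorname{vol}(Z\cap\{|w|<R\})}{\omega R^{2n-2}}\,.
  \]
  By Lelong's inequality, the part of $Z$ within distance $R/2$ of its
  point $P(y)$ has volume at least $\omega(R/2)^{2n-2}$. This part lies in
  $\{|w|<R\}$, so the mean is at least $4^{1-n}$. Finally, every point of
  $Z\cap\ell$ has a preimage in $Y_\ell\cap\Omega$.
\end{proof}

\section{Upper bounds for polyhedral norms}\label{S:upper}

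We first bound the variation of $\log g$ along a lemniscate. We then
compare this bound with the variation forced by the deep components of
$W$.

\subsection{Variation along a lemniscate}
Let $Y$ be a Riemann surface, not necessarily connected. Let
$t\colon Y\to\C$ be a finite branched covering and $g$ a holomorphic
function on $Y$. Let $A$ be a common upper bound for the degree of $t$,
the number of critical points of $t$ counted with multiplicity, and the
number of points in any fibre of $g$. A point of $Y$ is {\it special} if
it is critical for $t$ or if $g$ equals $0$ or $1$ there. Counting
critical points with multiplicity, there are at most $3A$ special points.
Their images under $t$ are the {\it special values}.

\begin{prop}\label{P:variation}
  Let $T\geq1$ and $0<\rho\leq1$. Suppose that the circle $|u|=\rho$ is at
  distance at least $e^{-T}$ from every special value. Put
  $\Gamma:=\{|t|=\rho\}$ and
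  $\Gamma_0:=\Gamma\cap\{e^{-T}\leq|g|\leq1\}$. Then
  \[
     \int_{\Gamma_0}\left|\frac{dg}{g}\right|\ \leq\ CAT\,,
  \]
  where $C$ is an absolute constant.
\end{prop}

\begin{proof}
  We measure length and area on $Y$ through $t$, and write $D(u,r)$ for an
  open disc in $\C$. For $x\in Y$, let $r(x)$ be the largest $r\in[0,1]$
  such that $t$ has a holomorphic inverse branch $\sigma_x$ on $D(t(x),r)$
  that passes through $x$ and along which $g$ omits $0$ and $1$. By
  hypothesis, $r\geq e^{-T}$ on $\Gamma$. Put $\gamma:=g^{-1}dg/dt$. By
  the Cauchy--Schwarz inequality, it suffices to prove that
  \begin{equation}\label{E:two}
     \int_\Gamma\frac{|dt|}{r}\ \leq\ CAT
     \qquad\text{and}\qquad
     \int_{\Gamma_0}r\,|\gamma|^2\,|dt|\ \leq\ CAT\,.
  \end{equation}

  For the first inequality, let $0<\epsilon\leq1$ and choose a maximal set
  of points $u_j$ of the circle at mutual distances at least $\epsilon$.
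  The discs $D(u_j,\epsilon)$ cover the circle, and no point lies in more
  than $25$ of the discs $D(u_j,2\epsilon)$. Call a component of
  $t^{-1}(D(u_j,2\epsilon))$ {\it bad} if it contains a special point. By
  the Riemann--Hurwitz formula, a component of degree $k$ has at least
  $k-1$ critical points, counted with multiplicity. So a component that is
  not bad has degree $1$, and a bad one of degree $k$ contains at least
  $k/2$ special points. The degrees of all bad components, over all $j$,
  therefore sum to at most $150A$.

  If $x\in\Gamma$, $t(x)\in D(u_j,\epsilon)$, and $r(x)<\epsilon$, then
  $x$ lies in a bad component over $D(u_j,2\epsilon)$. The circle meets
  $D(u_j,\epsilon)$ in length at most $2\pi\epsilon$. Hence the part of
  $\Gamma$ where $r<\epsilon$ has length at most $300\pi A\epsilon$. As
  $\Gamma$ has length at most $2\pi A$, we obtain
  \[
     \int_\Gamma\frac{|dt|}{r}\ \leq\
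     2\pi A+\int_1^{e^T}\frac{300\pi A}{w}\,dw\ \leq\ CAT\,.
  \]

  For the second inequality, let $x\in\Gamma_0$ and put
  $D_x:=\sigma_x(D(t(x),r(x)/3))$. Schottky's Theorem, in the form given
  by Ahlfors~\cite{Ah}, states that a holomorphic function $h$ on the unit
  disc that omits $0$ and $1$ satisfies
  \[
     \log|h(u)|\ \leq\ \frac{1+|u|}{1-|u|}\,\bigl(7+\log^+|h(0)|\bigr)\,.
  \]
  Applying this to $g\circ\sigma_x$ and to its reciprocal shows that $D_x$
  lies in the set $V:=\{e^{-16T}\leq|g|\leq e^{16T}\}$. The mean value
  inequality gives
  \[
     r(x)\,|\gamma(x)|^2\ \leq\ \frac{9}{\pi r(x)}\int_{D_x}|\gamma|^2\,.
  \]
  Integrating over $\Gamma_0$ and exchanging the integrals yields
  \begin{equation}\label{E:fubini}
     \int_{\Gamma_0}r\,|\gamma|^2\,|dt|\ \leq\
     \frac9\pi\int_V|\gamma|^2\,K\,,\qquad\text{where}\quad
     K(y):=\int_{\{x\in\Gamma_0\,:\,y\in D_x\}}\frac{|dt|}{r(x)}\,.
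  \end{equation}

  Suppose that $y\in D_x$. Restricting $\sigma_x$ to $D(t(y),2r(x)/3)$
  shows that $r(y)\geq2r(x)/3$ and $x=\sigma_y(t(x))$. Then
  $|t(x)-t(y)|<r(y)/2$, and restricting $\sigma_y$ in turn gives
  $r(x)\geq r(y)/2$. So $t$ maps the domain of integration of $K(y)$
  injectively into the part of the circle inside $D(t(y),r(y)/2)$, which
  has length at most $\pi r(y)$. It follows that $K\leq2\pi$. Lastly, the
  change of variable $w=g$ gives
  \[
     \int_V|\gamma|^2\ \leq\
     A\int_{e^{-16T}\leq|w|\leq e^{16T}}\frac{1}{|w|^2}\ =\ 64\pi AT\,.
  \]
  With~\eqref{E:fubini}, this proves the second inequality
  in~\eqref{E:two}.
\end{proof}

\subsection{Upper bounds}
We return to the normalization~\eqref{E:normal}, the map $P$ of
Proposition~\ref{P:approx}, and the set $W$.

\begin{prop}\label{P:face}
  At most $Cd^n$ deep components of $W$ contain no corner.
\end{prop}

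\begin{proof}
  At most $d^n$ components contain a zero of $P$. By
  Lemma~\ref{L:interior}, we may therefore fix one of the forms
  $\lambda=\lambda_j$ and consider only the components $W_1,\dotsc,W_N$
  that contain no corner and contain a point $y_i$ with
  $|\lambda(y_i)|=1$ and $|P(y_i)|\leq\delta^3$. We must show that
  $N\leq Cd^n$.

  {\it Step 1: a well in each component.}
  Let $H_i$ be the hyperplane $\lambda=\lambda(y_i)$, and let $\Omega_i$
  be the component of $\{z\in H_i : |P(z)|<\delta/2\}$ that contains
  $y_i$. A path in $\Omega_i$ that starts at $y_i$ stays in $W_i$ as long
  as it stays in $B$, and it can leave $B$ only through a corner. Hence
  $\Omega_i\subset W_i$. Also $|P|=\delta/2$ on $\partial\Omega_i$. For
  $\rho\in I:=[1-\delta^4,1]$, the estimate~\eqref{E:approx} gives
  \[
     |P(\rho y_i)|\ \leq\ 2\delta^3\ \leq\ \delta^2/2
     \qquad\text{and}\qquad
     |P|\ >\ \delta^2\quad\text{on }\ \partial(\rho\,\Omega_i)\,.
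  \]
  Call the points of $Y_\ell\cap\rho\,\Omega_i$ at which $|P|<\delta^2$
  the {\it marked points of index $i$}. Let $M(\ell,\rho)$ be the total
  number of marked points. For all but finitely many $\rho$, the
  hyperplanes $\rho H_i$ contain no zero of $P$. By Lemma~\ref{L:well},
  the mean of $M$ over $\P^{n-1}\times I$ is then at least $4^{1-n}N$.

  {\it Step 2: choice of the curve and the radius.}
  For almost every $\ell$, Lemma~\ref{L:curve} puts us in the setting of
  Proposition~\ref{P:variation}, with $Y=Y_\ell$, $t=\lambda$, and
  $A=nd^n$. The marked points of one index lie in one fibre of $\lambda$,
  so $M\leq Nd^{n-1}$. Given $\ell$, the radii $\rho$ within $\delta^5$ of
  the modulus of a special value fill a proportion at most $6A\delta$ of
  $I$. Together they contribute at most $6nd^{2n-1}\delta N$ to the mean
  of $M$. Since $d\leq C\log(1/\delta)$, this is at most $4^{-n}N$ when
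  $\delta_0$ is small. We can thus fix $\ell$ and $\rho$ such that
  \begin{equation}\label{E:Mlow}
     M\ \geq\ 4^{-n}N
  \end{equation}
  and Proposition~\ref{P:variation} applies with $T=5L$.

  {\it Step 3: counting the marked points.}
  The lemniscate $\Gamma=Y_\ell\cap\{|\lambda|=\rho\}$ is an unbranched
  covering of a circle, of degree at most $d^{n-1}$. Let $J$ be a
  component of $\Gamma\cap\{|g|<\delta/3\}$ that contains a marked point
  of index $i$. Move $z$ along $J$ from this point. As long as $z/\rho$
  lies in $B$, we have $|P(z/\rho)|\leq\delta/3+\delta^3\leq\delta/2$
  by~\eqref{E:approx}, so that $z/\rho$ lies in $W_i$. As
  $|\lambda(z/\rho)|=1$, the point $z/\rho$ can leave $B$ only through a
  corner. Hence $J\subset\rho W_i$. All marked points of $J$ therefore
  have index $i$, and they lie in one fibre of $\lambda$.

  Suppose that $J$ has $k$ marked points. If $J$ is a closed curve, it
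  makes at least $k$ full turns over the circle. Otherwise it is an open
  arc and makes at least $k-1$ full turns. The total number of turns is at
  most $d^{n-1}$. So at least $M-d^{n-1}$ of these components $J$ are
  open arcs. Along each of them $|g|$ passes from below $\delta^2$ to
  $\delta/3$, which contributes at least $L-\log3\geq L/2$ to the integral
  in Proposition~\ref{P:variation}. Thus
  \[
     (M-d^{n-1})\,\frac L2\ \leq\ Cd^nL\,,
  \]
  and~\eqref{E:Mlow} gives $N\leq Cd^n$.
\end{proof}

\begin{thm}\label{T:upper}
  Fix a polyhedral norm on $\C^n$ with $n\geq2$, and let $a>1$. If $f$ is
  a holomorphic map from a neighborhood of $B_{ar}$ to $\C^n$ and
  $0<\delta<\mu(f,ar)/2$, then
  \[
     \zeta(f,r,\delta)\ \leq\
     C\left(\log\frac{\mu(f,ar)}{\delta}\right)^{2n-2}.
  \]
  At most $C(\log(\mu(f,ar)/\delta))^n$ of the counted components contain
  no corner of $B_r$.
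\end{thm}

\begin{proof}
  We may assume~\eqref{E:normal}. Each counted component contains a deep
  component of $W$, which has no corner if the counted one has none.
  Proposition~\ref{P:face} and $d\leq CL$ give the second statement. Adding
  the bound of Lemma~\ref{L:corners} gives the first, as $n\leq2n-2$.
\end{proof}

\begin{rem}
  The theorem also holds for maps to $\C^k$ with $k<n$, since we may add
  zero components to $f$. The zeroes of $f$ need not be isolated.
\end{rem}

\section{Constructions and sharp exponents}\label{S:sharp}

We now place the maps of Section~\ref{S:family} at the corners of an
arbitrary polyhedron. In the remaining coordinates we use the function
$\sin(mu)$. It has modulus at least $1$ on the lines
$\Re(mu)\in\pi/2+\pi\Z$, and these lines separate its zeroes.

\begin{thm}\label{T:lower}
  Fix a polyhedral norm on $\C^n$ and $a>1$. Suppose that~\eqref{E:B}
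  holds with the exponent $\kappa$ for all entire maps of $\C^n$ whose
  zeroes are non-degenerate. Then
  \begin{enumerate}
   \item $\kappa\geq n$,
   \item $\kappa\geq n+1$ if $n\geq3$, and
   \item $\kappa\geq\lfloor4n/3\rfloor$ if the norm is the maximum norm.
  \end{enumerate}
\end{thm}

\begin{proof}
  In each case we take $r=1$ and $\delta=e^{-3m}$, with $m$ a large
  multiple of $9$. The maps below satisfy $c\leq\mu(f,a)\leq e^{Cm}$.
  So~\eqref{E:B} bounds their coarse count by a constant times $m^\kappa$.

  For (1), the map $(\sin(mz_1),\dotsc,\sin(mz_n))$ has at least $cm^n$
  zeroes in $B$, and they lie in distinct components.

  For (3), write $n=3k+l$ with $0\leq l\leq2$. Apply $f_m$ to each of $k$
  disjoint triples of coordinates, and $\sin(mu)$ to each of the other $l$
  coordinates. The $\delta$-sublevel set of this map is contained in the
  product of those of its factors. By Theorem~\ref{T:family}, its coarse
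  count is at least $cm^{4k+l}$, and $4k+l=\lfloor4n/3\rfloor$.

  For (2), we first find a point that lies on exactly two faces. No two of
  the forms are proportional, so a general point of $\partial B$ lies on
  only one face, say that of $\lambda_1$. Let $H$ be the hyperplane through
  this point on which $\lambda_1$ is constant. Then $B\cap H$ is a convex
  body with non-empty interior in $H$. Its boundary has dimension $2n-3$
  and is covered by the cylinders $H\cap\{|\lambda_j|=1\}$ for $j\geq2$.
  These are connected real analytic hypersurfaces of $H$, and they are
  distinct because the forms are not proportional. Their pairwise
  intersections have dimension less than $2n-3$. So some point $p$ of the
  boundary lies on only one of them, say that of $\lambda_2$.

  Put $u_1:=\lambda_1/\lambda_1(p)$ and $u_2:=\lambda_2/\lambda_2(p)$.
  Complete these to affine coordinates by functions $u_3,\dotsc,u_n$ that
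  vanish at $p$. Then $B$ is contained in $E\times\C^{n-3}$ and coincides
  with it near $p$. After multiplying $u_3,\dotsc,u_n$ by a large
  constant, the two sets coincide in a region
  \[
     U\ :=\ \{|u_1-1|<c,\ |u_2-1|<c,\ |u_3|\leq1,\dotsc,|u_n|\leq1\}\,.
  \]
  Consider the map $(f_m(u_1,u_2,u_3),\sin(mu_4),\dotsc,\sin(mu_n))$. By
  Theorem~\ref{T:family}, its zeroes lie in distinct components of its
  $\delta$-sublevel set in $E\times\C^{n-3}$. Over the center of each
  square, $f_m$ has one zero for every pair of $m$th roots of unity, with
  $u_1$ and $u_2$ within $e^{-m}$ of these roots. Hence at least
  $cm^{4}\cdot m^{n-3}$ zeroes lie in $U$, and so in $B$.
\end{proof}

\begin{cor}
  For every polyhedral norm, the least exponent for which~\eqref{E:B}
  holds is $2$ when $n=2$ and $4$ when $n=3$.
\end{cor}

The transcendental B\'ezout problem concerns the growth of one map as
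$r\to\infty$. The exponent $4$ is optimal in that sense as well. The third
component of the map below is modeled on the series of Cornalba and
Shiffman~\cite{CS}.

\begin{thm}\label{T:single}
  Give $\C^3$ the maximum norm. There are an entire map
  $F\colon\C^3\to\C^3$ and radii $r_k\to\infty$ such that, for every $a>1$
  and all $k\geq a$,
  \[
     \zeta(F,r_k,1)\ \geq\ c\,\bigl(\log\mu(F,ar_k)\bigr)^4\,.
  \]
  This remains true if only components that contain a non-degenerate zero
  are counted.
\end{thm}

\begin{proof}
  Let $r_k:=20^{k^2}$ for $k\geq1$, and let $m_1<m_2<\dotsb$ be positive
  multiples of $9$. Writing $m=m_k$ and $w=z/r_k$, put
  \begin{gather*}
     \Phi_k(z):=\varphi_m(w)\bigl(1-(10w_1)^m\bigr)\,,\qquad
     \Psi_k(z):=\psi_m(w)\bigl(1-(10w_2)^m\bigr)\,,\\
     \Theta_k(z):=h_m(w_3)\,.
  \end{gather*}
  Choose each $m_k$ in turn so large that
  \begin{equation}\label{E:choice}
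     \prod_{j<k}\bigl(1+|\Phi_j|+|\Psi_j|+|\Theta_j|\bigr)\ \leq\ e^{m_k}
     \qquad\text{on }\ B_{kr_k}\,.
  \end{equation}
  Define
  \[
     F\ :=\ \Bigl(\ \prod_{j}\Phi_j\,,\ \ \prod_{j}\Psi_j\,,\ \
        \sum_{l}\Theta_l\prod_{j\neq l}\Phi_j\ \Bigr)\,.
  \]

  If $j>k$, then $B_{kr_k}\subset B_{r_j/20}$. There $\Phi_j$ and $\Psi_j$
  differ from $1$ by at most $4\cdot2^{-m_j}$. So on $B_{kr_k}$, any
  product of distinct factors of index greater than $k$ has modulus between
  $1/2$ and $2$. On the same set, $|\Theta_l|\leq2^{-m_l}$ for $l\geq k$.
  It follows that $F$ is entire. With~\eqref{E:choice}, it also follows
  that $\log\mu(F,ar_k)\leq Cm_k$ for $k\geq a$.

  Now fix $k$, and let $w=z/r_k$ lie in one of the boxes of
  Section~\ref{S:family} for $m=m_k$. For $j<k$, we have
  $|z_1|,|z_2|\geq2r_j$ and $\Re z_3\leq0\leq\Im z_3$, so that
  $|\Phi_j|\geq1$ and $|\Psi_j|\geq1$. Moreover,
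  \[
     |1-(10w_1)^m|\ \geq\ 10^m/2-1\ \geq\ 4e^{2m}\,,
  \]
  and the same holds for $w_2$. By~\eqref{E:wall}, we get $|F(z)|\geq2$
  when $w$ is on the boundary of the box relative to $E$.

  When $w$ is the zero of $f_m$ in the box, $\Phi_k$, $\Psi_k$, and
  $\Theta_k$ vanish, and so does $F$. At this point $dF_1$ and $dF_2$ are
  non-zero multiples of $d\varphi_m$ and $d\psi_m$. Modulo $d\varphi_m$,
  the differential $dF_3$ is a non-zero multiple of $dh_m$. Hence this zero
  of $F$ is non-degenerate. We have found $m_k^4/81$ such zeroes in
  distinct components of $\{z\in B_{r_k} : |F(z)|\leq1\}$, which proves the
  theorem.
\end{proof}

\end{document}
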